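\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\lm}{\ell^{-}}
\newcommand{\lp}{\ell^{+}}
\newcommand{\rat}{\dashrightarrow}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Nef anticanonical bundles in positive characteristic, slopes of Frobenius traces, and applications to fundamental groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p>0$ with $-K_X$ nef. We show that if $X$ maps onto a smooth variety with generically nef cotangent bundle, then that bundle has degree zero. Nothing is assumed about the singularities of the general fibre, which may even be non-reduced.\\
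For \emph{fibrations over surfaces}, we deduce that the base is a purely inseparable cover of a surface of Kodaira dimension at most $0$.\\
For \emph{fundamental groups}, we deduce that $\pi_1(X)$ is virtually abelian whenever $X$ is fibred, over a base of dimension at most $2$, by subvarieties whose fundamental group has finite image in $\pi_1(X)$. This holds for every $p$ and in every dimension, and covers all uniruled threefolds with nef anticanonical bundle. We do not settle virtual abelianity when the base has dimension $3$ or more.
\end{abstract}

\tableofcontents

\section*{Introduction}

A complex projective manifold $X$ with nef anticanonical bundle has a virtually abelian fundamental group (\cite{pa}, together with \cite{zh1}). Moreover, every non-uniruled variety dominated by $X$ has Kodaira dimension $0$ (\cite{zh2}). The first statement rests on Riemannian geometry, and the second on the weak positivity of direct images of relative pluricanonical bundles. In characteristic $p$ neither tool is available. The general fibre of a map between smooth varieties can be very singular, and weak positivity can then fail. Whether the \'etale fundamental group of a smooth projective variety with $-K_X$ nef is virtually abelian is an open problem.

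In this paper we prove both statements, suitably formulated, when the relevant base has dimension at most $2$. The dimension of $X$, the characteristic and the singularities of the fibres are arbitrary. By a \emph{fibration} we mean a dominant rational map with proper and geometrically connected generic fibre (Definition \ref{fibration}). The maximal rationally chain connected fibration is an example. In the three theorems below, $X$ is a smooth projective variety over an algebraically closed field of characteristic $p>0$, and $-K_X$ is nef.\\

\noindent\textbf{Fundamental groups.} The main application is the following (Theorem \ref{main} and Corollary \ref{rcc}).

\medskip
\noindent\textbf{Theorem A.} \emph{Let $X\rat R$ be a fibration with $\dim R\le 2$. Suppose that the fundamental group of its geometric generic fibre has finite image in $\pi_1(X)$. Then $\pi_1(X)$ has an open subgroup isomorphic to the fundamental group of an abelian variety of dimension at most $2$. In particular, this holds if the rationally chain connected quotient of $X$ has dimension at most $2$, for instance if $X$ is a uniruled threefold.}
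\medskip

This is a partial solution of the problem above. Remark \ref{limit} explains what is missing over bases of higher dimension.\\

\noindent\textbf{The base of a fibration.} Theorem A comes from a restriction on the base (Theorem \ref{surface}).

\medskip
\noindent\textbf{Theorem B.} \emph{Let $X\rat R$ be a fibration over a surface. Then there is a purely inseparable dominant rational map from $R$ to a smooth projective surface of Kodaira dimension at most $0$.}
\medskip

Theorem B is deduced from a statement that holds over bases of any dimension. We give it here for morphisms. The version for rational maps is Theorem \ref{base}.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $X\to R$ be a surjective morphism onto a smooth projective variety of dimension $d\geq 1$, and let $D$ be an ample divisor on $R$. Suppose that no Frobenius pullback of $\Omega^1_R$ has a quotient of negative $D$-degree. Then $K_R\cdot D^{d-1}=0$.}
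\medskip

The proof uses the generic fibre, which is regular, and never passes to a geometric fibre. We attach a threshold $\nu$ to a sufficiently ample line bundle $A$ on $X$. We then study the space $W$ of those sections of $A$ on the generic fibre that lie in the image of all Frobenius traces. Let $\delta$ be the degree of $K_R$. Since $W$ is a \emph{quotient} of an $e$-th Frobenius direct image for every $e$, its largest slope is at least $\nu+(1-p^{-e})\delta$. On the other hand $W$ is a \emph{subspace} of an $a$-th Frobenius direct image, where $a$ is fixed and measures the non-reducedness of the geometric fibre. This bounds the same slope above by $\nu+(1-p^{-a})\delta$. Hence $\delta\le 0$.\\

\noindent\textbf{Earlier work.} The closest result is the theorem of Ejiri and Patakfalvi that the Albanese morphism of $X$ is surjective (\cite{ep}). It also needs no hypothesis on the fibres, and it contains the case $d=1$ of Theorem C. It gives no information on a base, such as a surface of general type, none of whose \'etale covers has a non-trivial Albanese variety. Analogues of \cite{zh2} under hypotheses on the $F$-singularities of the general fibre are due to Ejiri and Gongyo (\cite{eg}). Baudin, Patakfalvi and Zhang expect virtual abelianity under the related hypothesis $\mu_{\max}(\Omega^1_X)\le0$. They list known cases of virtually abelian $\pi_1$ in \cite[Rem. 1.8]{bpz}. These include rationally chain connected varieties and a result of Ejiri on globally $F$-split varieties with $-K_X$ semiample and augmented irregularity at least $\dim X-2$.

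Two ingredients of our proof are adapted from elsewhere. The stable image of the Frobenius trace, and its freeness via Castelnuovo--Mumford regularity, come from Keeler and Schwede (\cite{ke,sc}). The principle that nefness of $-K_X$ forces a pseudo-effective threshold to agree with a nef threshold is modelled on work on the Albanese morphism (\cite{cao,ep}). What we add is the formulation of this principle in terms of slopes over an arbitrary base, and the two-sided estimate described above.\\

\noindent\textbf{Description of contents.} In \S1 we collect the facts on slopes that we need. In \S2 we put lattices on the spaces of sections over the generic fibre, and study the threshold $\nu$. Theorems C and B are proved in \S3, and Theorem A in \S4.\\

\noindent\textbf{Notations.} We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, and $\pi_1$ is the \'etale fundamental group. We write $F$ for the absolute Frobenius, and $q=p^e$. Throughout, $X$ is a smooth projective variety of dimension $n$ such that $\omega^{-1}$ is nef, where $\omega=\omega_X$. We fix a very ample line bundle $H$ on $X$. Tensor products of line bundles on $X$ are written by juxtaposition.

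\section{Slopes of vector spaces over a function field}

In this section $R$ is a smooth projective variety of dimension $d\ge1$ with function field $L$. We fix a numerically non-zero curve class $\alpha=D_1\cdots D_{d-1}$, where the $D_i$ are nef $\mathbb{Q}$-divisors. For $d=1$ this means $\alpha=[R]$. We put $\deg E=c_1(E)\cdot\alpha$ and $\delta=K_R\cdot\alpha$.

\subsection{$\alpha$-spaces}

A prime divisor $B\subset R$ is called \emph{visible} if $B\cdot\alpha>0$. We write $\cO_B\subset L$ for the local ring of $R$ at the generic point of $B$.

\begin{df}
An \emph{$\alpha$-space} is a finite dimensional $L$-vector space $V$, together with an $\cO_B$-lattice $V_B\subset V$ for each visible $B$. We require that these lattices be the stalks of some torsion-free coherent sheaf on $R$ with generic stalk $V$. A \emph{morphism} $V\to V'$ is a linear map sending each $V_B$ into $V'_B$.
\end{df}

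Two sheaves defining the same $\alpha$-space have the same degree. A morphism of $\alpha$-spaces becomes a morphism of reflexive sheaves after twisting the target by a divisor of degree zero. So the usual theory of slopes applies. Subspaces carry the induced lattices, and quotients the image lattices. Duals, tensor products, $F^*$ and $F_*$ are defined as for sheaves. Put
$$\lm(V)=\lim_{a\to\infty}\frac{\mu_{\min}(F^{a*}V)}{p^a},\qquad \lp(V)=\lim_{a\to\infty}\frac{\mu_{\max}(F^{a*}V)}{p^a},$$
with the convention $\lm(0)=+\infty$.

We use two theorems. For $a\gg0$, the Harder--Narasimhan factors of $F^{a*}V$ are strongly semistable (\cite[Thm. 2.7]{la}). A tensor product of strongly semistable sheaves is strongly semistable modulo torsion (\cite{rr}, see also \cite[\S6]{la}). Together with the formal properties of slopes, they give the following.

\begin{prop}\label{slopes}
For non-zero $\alpha$-spaces, $\lm$ and $\lp$ are finite and have the following properties.
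\begin{enumerate}
\item If $V\to V'$ is a surjective morphism, then $\lm(V')\ge\lm(V)$. If it is injective, then $\lp(V)\le\lp(V')$. If it is non-zero, then $\lm(V)\le\lp(V')$.
\item We have $\ell^{\pm}(V\otimes V')=\ell^{\pm}(V)+\ell^{\pm}(V')$, $\ \ell^{\pm}(F^*V)=p\,\ell^{\pm}(V)$ and $\lp(V^\vee)=-\lm(V)$.
\item For a subspace $S\subset V$ we have $\lm(V)\ge\min(\lm(S),\lm(V/S))$.
\item There are $b\ge0$ and a non-zero subspace $S\subset F^{b*}V$ with $\lm(S)=p^b\lp(V)$.
\end{enumerate}
\end{prop}

\subsection{Direct images under Frobenius}

\begin{prop}\label{push}
Suppose that $\lm(\Omega^1_R)\ge0$. Let $V\ne0$ be an $\alpha$-space and let $e\ge1$. Then:
\begin{enumerate}
\item $q\,\lm(F^e_*V)\ge\lm(V)$;
\item $q\,\lp(F^e_*V)\le\lp(V)+(q-1)\delta$;
\item if there is a non-zero morphism $F^e_*V\to V'$, then $q\,\lp(V')\ge\lm(V)+(q-1)\delta$.
\end{enumerate}
\end{prop}

\begin{pf}
The sheaf $F^{e*}F^e_*V$ is a module over $\cO_R\otimes_{\cO_R^q}\cO_R$. The ideal $I$ of the diagonal is nilpotent, and $I/I^2=\Omega^1_R$. Hence the $I$-adic filtration of $F^{e*}F^e_*V$ is finite, and its graded pieces are quotients of $(\Omega^1_R)^{\otimes j}\otimes V$. Now (1) follows from Proposition \ref{slopes}.

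Duality for the finite flat morphism $F^e$ gives $(F^e_*V)^\vee=F^e_*(V^\vee\otimes\omega_R^{1-q})$. Applying (1) to the right hand side gives (2).

By the same duality, a non-zero morphism $F^e_*V\to V'$ corresponds to a non-zero morphism $V\to F^{e*}V'\otimes\omega_R^{1-q}$. This gives (3).
\end{pf}

\section{Sections over the generic fibre}

We now turn sections of line bundles on the generic fibre of $X\rat R$ into $\alpha$-spaces. We define a threshold using base point free subspaces only. We then show that it bounds the minimal slope of every non-zero subspace.

\subsection{Lattices and traces}

\begin{df}\label{fibration}
A dominant rational map $f:X\rat R$ is \emph{almost holomorphic} if it restricts to a proper morphism $U\to R_0$ between dense open subsets. Its \emph{generic fibre} is $X_L=U\times_{R_0}\mathrm{Spec}\,L$. We call $f$ a \emph{fibration} if moreover $X_L$ is geometrically connected. The class $\alpha$ is \emph{adapted} to $f$ if every visible divisor of $R$ is dominated by a prime divisor of $X$.
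\end{df}

Being a fibration depends only on the subfield $L\subset k(X)$. The scheme $X_L$ is integral and projective over $L$. Its local rings are local rings of $X$, so it is regular and its Frobenius is finite. If $f$ is a surjective morphism, then every $\alpha$ is adapted.

For the rest of this section, $f$ is a fibration or a surjective morphism, $\alpha$ is adapted to $f$, and $\lm(\Omega^1_R)\ge0$. For a line bundle $M$ on $X$, put $V(M)=H^0(X_L,M)$. For a visible $B$, let $V(M)_B$ consist of the sections that are regular along all prime divisors of $X$ dominating $B$.

\begin{lem}
These data make $V(M)$ an $\alpha$-space.
\end{lem}

\begin{pf}
Suppose first that $B$ meets $R_0$. By properness, every prime divisor dominating $B$ meets $U$. By normality, $V(M)_B$ is then the stalk of the coherent sheaf $f_*(M|_U)$. This settles the case of a morphism.

For a fibration, finitely many visible $B$ remain. Each $V(M)_B$ clearly spans $V(M)$, so we need only show that it is finitely generated. Let $\widehat X$ be the normalized graph of $f$. Let $\widehat\cO$ be the completion of $\cO_B$, with fraction field $\widehat L$. The scheme $Y=\widehat X\times_R\mathrm{Spec}\,\widehat\cO$ is normal, because $\cO_B$ is excellent. It is flat over $\widehat\cO$ with connected generic fibre, hence integral.

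As $\alpha$ is adapted, some prime divisor of $X$ dominates $B$. It defines a point of codimension one on $Y$, lying in the special fibre. A non-zero element of $V(M)\otimes_L\widehat L=H^0(Y_{\widehat L},M)$ has finite order at this point. So the sections that are regular there form an $\widehat\cO$-submodule containing no $\widehat L$-line. Since $\widehat\cO$ is complete, this submodule is finitely generated. Its intersection with $V(M)$ is therefore a finitely generated $\cO_B$-module, and it contains $V(M)_B$.
\end{pf}

For a line bundle $A$ on $X$, put $A_e=\omega^{1-q}A^q$, so that $(A_e)_{e'}=A_{e+e'}$. The Frobenius trace $F^e_*\omega\to\omega$, twisted by $\omega^{-1}A$, is a map $T^e:F^e_*A_e\to A$. These maps are compatible with composition. The following three maps are defined on $X$, so they are morphisms of $\alpha$-spaces:
\begin{itemize}
\item the product $V(M)\otimes V(M')\to V(MM')$;
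\item the $q$-th power, seen either as $F^{e*}V(M)\to V(M^q)$ or as $V(M)\to F^e_*V(M^q)$;
\item the trace $T^e:F^e_*V(A_e)\to V(A)$.
\end{itemize}

\begin{df}
We denote by $W(A)\subset V(A)$ the image of $T^e$ for $e\gg0$.
\end{df}

The images decrease with $e$, so they do stabilize. It follows that
\begin{equation}\label{onto}
T^e:F^e_*W(A_e)\longrightarrow W(A)\quad\text{is surjective for every }e\ge1.
\end{equation}

\subsection{The threshold of an ample line bundle}

A subspace $S\subset V(M)$ is called \emph{free} if it generates $M$ on $X_L$.

\begin{df}
For an ample line bundle $A$ on $X$, put
$$\nu(A)=\sup\left\{\lm(S)/m\ :\ m\ge1,\ S\subset V(A^m)\text{ free}\right\}\in\mathbb{R}\cup\{+\infty\}.$$
\end{df}

\begin{lem}\label{nu}
Let $A$ be ample.
\begin{enumerate}
\item We have $\nu(A)\ge0$ and $\nu(A^m)=m\,\nu(A)$ for $m\geq 1$. If $N$ is nef, then $\nu(AN)\ge\nu(A)$.
\item Let $M$ be any line bundle and let $t<\nu(A)$. Then $\lm(V(MA^m))\ge mt$ for $m\gg0$.
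\item We have $\lm(W(A))\ge\nu(A)$.
\end{enumerate}
\end{lem}

\begin{pf}
(1) For $m\gg0$, the $L$-span of $H^0(X,A^m)$ is free. It receives a surjective morphism from a trivial $\alpha$-space, so $\nu(A)\ge0$. Products of free subspaces are free. By Proposition \ref{slopes}, this gives homogeneity, and also $\nu(AA')\ge\nu(A)+\nu(A')$ for ample $A'$. Writing $(AN)^m=A^{m-1}(AN^m)$, we get $m\,\nu(AN)\ge(m-1)\nu(A)$ for all $m\ge2$. Now let $m$ tend to infinity.

(2) Choose a free $S\subset V(A^r)$ with $\lm(S)>rt$. It defines a morphism from $X_L$ to a projective space. By Serre's theorem, $\bigoplus_{j\ge0}V(MA^{i+rj})$ is a finitely generated $\mathrm{Sym}\,S$-module for each $0\le i<r$. So there is a $j_0$ such that
$$S^{\otimes(j-j_0)}\otimes V(MA^{i+rj_0})\longrightarrow V(MA^{i+rj})$$
is surjective for all $j\ge j_0$. Thus $\lm(V(MA^{i+rj}))\ge j\,\lm(S)-c$ for a constant $c$, and the claim follows.

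(3) Let $t<\nu(A)$. Since $\omega^{-1}$ is nef, $\omega^{-1}A$ is ample and $t<\nu(\omega^{-1}A)$. We have $A_e=\omega\,(\omega^{-1}A)^q$, so (2) gives $\lm(V(A_e))\ge qt$ for $e\gg0$. By Proposition \ref{push}(1), $\lm(F^e_*V(A_e))\ge t$. Hence $\lm(W(A))\ge t$.
\end{pf}

\subsection{No subspace lies beyond the threshold}

From now on we fix
$$A=H^{n+1},\qquad W=W(A),\qquad \nu=\nu(A).$$

\begin{lem}\label{free}
Let $r\ge0$ and $0\ne s\in V(A^r)$. Let $h>(n+1)r$ be an integer that exceeds the order of vanishing of $s$ at every closed point of $X_L$. Put $j=\lfloor q/h\rfloor$. Then, for $e\gg0$, the subspace
$$T^e\big(s^j\cdot V(A_eA^{-rj})\big)\subset V(A)$$
is free.
\end{lem}

\begin{pf}
On $X_L$, consider the coherent sheaf $\mathcal M=F^e_*(A_eA^{-rj})$ and the map $\mathcal M\to A$ given by $g\mapsto T^e(s^jg)$. It is enough to show that this map is surjective and that $\mathcal M$ is globally generated.

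Let $(\cO,\mathfrak m)$ be the local ring of $X_L$ at a closed point, and trivialize the line bundles there. The ring $\cO$ is regular, so $s^j$ has order less than $q$. In particular $s^j\notin\mathfrak m^{[q]}$. Hence $s^j$ is part of a basis of the free $\cO$-module $F^e_*\cO$, and some linear form $F^e_*\cO\to\cO$ sends it to $1$. By duality, every such form is $T^e(g\cdot-)$ for some $g$. This proves surjectivity.

For $1\le i\le\dim X_L\le n-1$ we have
$$H^i(X_L,\mathcal M\otimes H^{-i})=H^i(X_L,\omega\,\omega^{-q}H^{c}),\qquad c=(n+1-i)q-(n+1)rj\ge q.$$
Fujita's theorem (\cite{fu}) says that the higher cohomology of a fixed coherent sheaf on a projective scheme vanishes after twisting by $H^cN$, for $c$ large independently of the nef line bundle $N$. We apply it over an algebraic closure of $L$, with $N=\omega^{-q}$. It shows that $\mathcal M$ is $0$-regular for $e\gg0$, hence globally generated.
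\end{pf}

Taking $r=0$ and $s=1$, we see that $W\ne0$. By Lemma \ref{nu}(3), the threshold $\nu$ is therefore finite.

\begin{prop}\label{beyond}
Let $r\ge1$. Every non-zero subspace $S\subset V(A^r)$ satisfies $\lm(S)\le r\nu$.
\end{prop}

\begin{pf}
Suppose that $\lm(S)=r\nu+2\eta$ with $\eta>0$. Choose $0\ne s\in S$, and take $h$ and $j$ as in Lemma \ref{free}. Write $q=hj+i$ with $0\le i<h$. Then
$$A_eA^{-rj}=(\omega^{1-i}A^i)\,P^j,\qquad\text{where } P=\omega^{-h}A^{h-r}.$$
The line bundle $P$ is ample, and $\nu(P)\ge(h-r)\nu$ by Lemma \ref{nu}(1). There are only finitely many values of $i$. So Lemma \ref{nu}(2) gives
$$\lm\big(V(A_eA^{-rj})\big)\ge j\big((h-r)\nu-\eta\big)\qquad\text{for }e\gg0.$$

Let $S_e\subset V(A)$ be the image of the morphism
$$F^e_*\big(S^{\otimes j}\otimes V(A_eA^{-rj})\big)\longrightarrow F^e_*V(A_e)\stackrel{T^e}{\longrightarrow}V(A).$$
By Lemma \ref{free}, $S_e$ is free for $e\gg0$, and so $\lm(S_e)\le\nu$. On the other hand, Propositions \ref{slopes} and \ref{push}(1) give
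$$\lm(S_e)\ \ge\ \frac jq\big(r\nu+2\eta+(h-r)\nu-\eta\big)\ =\ \frac jq\,(h\nu+\eta).$$
As $e\to\infty$, the right hand side tends to $\nu+\eta/h>\nu$. This is a contradiction.
\end{pf}

\section{The canonical class of the base}

We first estimate $\lp(W)$ from both sides. This proves Theorem C over bases of any dimension. We then show that, over a surface, the hypothesis on the cotangent bundle can be arranged by a purely inseparable change of the base, unless such a change makes the base ruled.

\subsection{Bases of any dimension}

\begin{thm}\label{base}
Let $R$ be a smooth projective variety of positive dimension, and let $f:X\rat R$ be a fibration or a surjective morphism. Let $\alpha$ be adapted to $f$, and suppose that $\lm(\Omega^1_R)\ge0$. Then $K_R\cdot\alpha=0$, and $\Omega^1_R$ is strongly semistable with respect to $\alpha$.
\end{thm}

\begin{pf}
We keep the notation of \S2.\\

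\noindent\textsf{The lower bound --} The line bundle $A_e$ is ample. By Lemma \ref{nu},
$$\lm(W(A_e))\ge\nu(A_e)\ge q\nu.$$
By (\ref{onto}), the morphism $F^e_*W(A_e)\to W$ is non-zero. So Proposition \ref{push}(3) gives
\begin{equation}\label{lower}
\lp(W)\ge\nu+(1-p^{-e})\,\delta\qquad\text{for every }e\ge1.
\end{equation}

\noindent\textsf{The upper bound --} Let $Q_a\subset V(A^{p^a})$ be the $L$-span of the $p^a$-th powers of the elements of $W$. The power maps give surjective morphisms $F^{b*}Q_a\to Q_{a+b}$. So $\dim Q_a$ does not increase with $a$. We fix $a\ge1$ such that these morphisms are bijective for all $b\geq 0$.

By Proposition \ref{slopes}(4), there are $b$ and a non-zero subspace $S\subset F^{b*}Q_a$ with $\lm(S)=p^b\lp(Q_a)$. By the choice of $a$, the image of $S$ in $V(A^{p^{a+b}})$ is non-zero. Proposition \ref{beyond} then gives $p^b\lp(Q_a)\le p^{a+b}\nu$, that is,
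$$\lp(Q_a)\le p^a\nu.$$
Since $X_L$ is reduced, the morphism $W\to F^a_*Q_a$, $w\mapsto w^{p^a}$, is injective. By Proposition \ref{push}(2),
\begin{equation}\label{upper}
\lp(W)\le\nu+(1-p^{-a})\,\delta.
\end{equation}

\noindent\textsf{Conclusion --} Comparing (\ref{upper}) with (\ref{lower}) for $e=a+1$, we get $\delta\le0$. The hypothesis gives $0\le\lm(\Omega^1_R)\le\delta/d$. So $\delta=0$, and $\lm(\Omega^1_R)$ equals the slope of $\Omega^1_R$. This equality means that $\Omega^1_R$ is strongly semistable.
\end{pf}

Theorem C is the case where $f$ is a morphism and $\alpha=D^{d-1}$. For $d=1$ we recover the following consequence of \cite{ep}.

\begin{cor}\label{curve}
A smooth projective curve dominated by $X$ has genus at most $1$.
\end{cor}

\begin{pf}
Let the curve have genus $g\ge1$. A rational map from a smooth variety to it is a morphism, and its cotangent bundle has degree $2g-2\ge0$. By Theorem \ref{base}, $2g-2=0$.
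\end{pf}

\subsection{Surfaces}

Let $f:X\rat R$ be a fibration over a smooth projective surface. We call the model $R$ \emph{good} if no prime divisor of $X$ is contracted to a point of $R$.

Good models exist. Indeed, only finitely many prime divisors are contracted. The valuation of each of them restricts to a divisorial valuation of $L$, by Abhyankar's inequality. Such a valuation is extracted by finitely many blow-ups of points, by Zariski's lemma (\cite[Lemma 2.45]{km}).

Since $f$ is defined outside codimension $2$, we can pull back line bundles from $R$ to $X$. The linear form $M\mapsto f^*M\cdot H^{n-1}$ can be computed on the graph of $f$, so it depends only on the numerical class of $M$. It is thus given by a class $\alpha_R\in\mathrm{NS}(R)_{\mathbb{Q}}$, which is nef. If $R$ is good, a curve is visible for $\alpha_R$ exactly when it is dominated by a prime divisor of $X$. So $\alpha_R$ is adapted to $f$, and all but finitely many curves are visible. We put
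$$\delta(R)=K_R\cdot\alpha_R=f^*K_R\cdot H^{n-1}\in\mathbb{Z}.$$

\begin{thm}\label{surface}
Let $X\rat R$ be a fibration over a surface with function field $L$. Then there is a subfield $k\subset L'\subset L$, with $L/L'$ finite and purely inseparable, whose smooth projective models have Kodaira dimension at most $0$.
\end{thm}

\begin{pf}
For each subfield $k\subset L'\subset L$ with $L/L'$ finite and purely inseparable, the map from $X$ to a model of $L'$ is again a fibration. We may assume that none of these fields has Kodaira dimension $-\infty$. Then $\delta(R')$ is a non-negative integer for every good model $R'$ of every such $L'$. We choose $L'$ and $R'$ with $\delta(R')$ minimal, and rename them $L$ and $R$. Degrees are taken with respect to $\alpha_R$, and $\delta=\delta(R)$. We claim that $\lm(\Omega^1_R)\ge0$.\\

\noindent\textsf{The tangent bundle is unstable --} Let $M\subset T_R$ be the saturated destabilizing line bundle. Suppose that $\deg M>0$. Then $\deg(T_R/M)=-\delta-\deg M<0$, so the $p$-th power map $F^*M\to T_R/M$ vanishes. Thus $M$ is a $p$-closed foliation. Its quotient $\rho:R\to Y$ is a purely inseparable morphism of degree $p$ onto a normal surface. Over the smooth locus of $Y$ we have
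$$\rho^*K_Y\sim K_R-(p-1)M$$
(\cite{rs,ek}).

Let $R'\to Y$ be a resolution. Since $R$ is good and $\rho$ is finite, no point of codimension one of $X$ maps to a closed point of $Y$. So $R'$ is good, and $\delta(R')=\delta-(p-1)\deg M<\delta$. This contradicts minimality, so $\deg M\le0$. Both Harder--Narasimhan factors of $T_R$ have rank one. Hence $\lm(\Omega^1_R)=-\deg M\ge0$.\\

\noindent\textsf{The tangent bundle is semistable --} If it is strongly semistable, then $\lm(\Omega^1_R)=\delta/2\ge0$. Otherwise, let $a\ge1$ be minimal such that $F^{a*}\Omega^1_R$ is unstable. Let $N$ be its saturated destabilizing line bundle, and let $Q$ be the quotient.

By Cartier descent and the minimality of $a$, the canonical connection does not preserve $N$. So there is a non-zero map $N\to Q\otimes\Omega^1_R$. As $\Omega^1_R$ is semistable, this gives $\deg N-\deg Q\le\delta/2$. We also have $\deg N+\deg Q=p^a\delta$. Therefore $\lm(\Omega^1_R)=p^{-a}\deg Q\ge0$.\\

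This proves the claim, and Theorem \ref{base} gives $\delta=0$. Suppose that some system $|mK_R|$ had positive dimension. Then infinitely many curves would occur as components of its members. One of them would be visible, which would force $\delta>0$. Hence $R$ has Kodaira dimension $0$.
\end{pf}

\begin{rmk}\emph{The passage to $L'$ cannot be omitted. A general surface $z^p=g(x,y)$, with $g$ of large degree, is of general type. It is dominated purely inseparably by $\mathbb{P}^2$, and this map is a fibration in the sense of Definition \ref{fibration}. The same example shows that Theorem \ref{base} needs a hypothesis on $\Omega^1_R$.}
\end{rmk}

\section{Fundamental groups}

To apply \S3, we must identify the fundamental group of $X$ with that of the base. Multiple fibres prevent this in general, but they disappear on a finite \'etale cover. In characteristic $0$, statements of this kind are due to Koll\'ar (\cite{ko1}).

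\subsection{Passing to the base}

Let $R$ be a smooth projective model of a function field $L$. By purity of the branch locus, $\pi_1(R)$ is the quotient of the absolute Galois group $\Gal_L$ by the closed normal subgroup generated by the inertia groups of all divisorial valuations. In particular, $\pi_1(R)$ does not change when $L$ is replaced by a subfield over which it is finite and purely inseparable.

\begin{prop}\label{descent}
Let $X\rat R$ be a fibration with $\dim R\le2$. Suppose that $\pi_1(X_{\overline L})$ has finite image in $\pi_1(X)$. Then there are a connected finite \'etale cover $X'\to X$ and a fibration $X'\rat R'$, with $R'$ smooth and projective of dimension $\dim R$, such that $\pi_1(X')\simeq\pi_1(R')$.
\end{prop}

\begin{pf}
Choose an open normal subgroup of $\pi_1(X)$ that meets the finite image trivially. We replace $X$ by the corresponding cover, and $L$ by its algebraic closure in the new function field. So we may assume that the image is trivial. The map $\pi_1(X_L)\to\pi_1(X)$ is surjective because $X$ is normal. It now factors through a surjection
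$$\varphi:\Gal_L\longrightarrow\pi_1(X).$$

Choose a closed point of $X_L$, and a finite normal extension $L_1/L$ containing its residue field. Put $G=\mathrm{Aut}(L_1/L)$. Since the dimension is at most $2$, the field $L_1$ has a smooth projective model $S$ on which $G$ acts. Let $\widetilde S\to S$ be the universal pro-\'etale cover. Let $\Pi$ be the group of automorphisms of $\widetilde S$ that lift elements of $G$. It is a quotient of $\Gal_L$, and an extension of $G$ by $\pi_1(S)$.

The chosen point gives a rational map $S\rat X$, which is defined outside codimension $2$. By purity, the restriction of $\varphi$ to $\Gal_{L_1}$ factors through $\pi_1(S)$. Hence $\varphi$ factors through $\Pi$.

Let $\Sigma\subset\Pi$ be the stabilizer of a closed point $\tilde z\in\widetilde S$, lying over $z\in S$. It maps injectively to $G$. Call its image $G_z$, and let $Z$ be the connected component through $z$ of the reduced fixed locus of $G_z$. Then $\Sigma$ acts by deck transformations on the connected component through $\tilde z$ of the preimage of $Z$. It has a fixed point there, so it acts trivially on this component. Thus $\Sigma$ lies in the stabilizer of a point above any prescribed point of $Z$. There are only finitely many pairs $(G_z,Z)$. So the groups $\Sigma$ are finite and fall into finitely many conjugacy classes.

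Now take a divisorial valuation of $L$, and extend it to $\overline L$. Its inertia group fixes its centre on $\widetilde S$, and acts trivially on the residue field of that centre. So it fixes a closed point of $\widetilde S$, and its image in $\Pi$ lies in one of the groups $\Sigma$.

Choose an open normal subgroup $\Gamma'\subset\pi_1(X)$ that meets every $\varphi(\Sigma)$ trivially. Let $X'\to X$ be the corresponding cover. Let $L'$ be the fixed field of $\varphi^{-1}(\Gamma')$, and let $R'$ be a smooth projective model of $L'$. Then $X'\rat R'$ is a fibration, with generic fibre $X_L\otimes_LL'$. The surjection $\Gal_{L'}\to\Gamma'=\pi_1(X')$ kills all inertia groups, so it factors through $\pi_1(R')$. Conversely, by purity, every \'etale cover of $R'$ pulls back to an \'etale cover of $X'$. So $\Gal_{L'}\to\pi_1(R')$ factors through $\pi_1(X')$, and the two quotients coincide.
\end{pf}

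\subsection{Virtual abelianity}

\begin{thm}\label{main}
Let $X\rat R$ be a fibration with $\dim R\le2$, such that $\pi_1(X_{\overline L})$ has finite image in $\pi_1(X)$. Then $\pi_1(X)$ has an open subgroup isomorphic to the fundamental group of an abelian variety of dimension at most $2$.
\end{thm}

\begin{pf}
Finite \'etale covers of $X$ again have nef anticanonical bundle. By Proposition \ref{descent}, we may therefore assume that $R$ is smooth and projective and that $\pi_1(X)\simeq\pi_1(R)$. If $R$ is a point there is nothing to prove. If it is a curve, we apply Corollary \ref{curve}.

Let $R$ be a surface. A purely inseparable change of function field does not affect $\pi_1(R)$. So by Theorem \ref{surface} we may assume that $R$ has Kodaira dimension at most $0$. We now use the classification of surfaces (\cite{bm}).

If $R$ is birationally ruled over a curve $C$, then $\pi_1(R)=\pi_1(C)$. The curve $C$ has genus at most $1$ by Corollary \ref{curve}.

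Otherwise the minimal model of $R$ is a $K3$, Enriques, abelian, bielliptic or quasi-bielliptic surface. In the first two cases $\pi_1(R)$ is finite, and the abelian case is clear. In the last two cases, the minimal model is the quotient of $E\times C$ by a finite group scheme $\mathcal G$ acting freely. Here $E$ is an elliptic curve, and $C$ is an elliptic curve or a cuspidal cubic. The surface $(E\times C)/\mathcal G^0$ is then an \'etale cover of the minimal model. It is universally homeomorphic to an abelian surface or to $E\times\mathbb{P}^1$, and this concludes the proof.
\end{pf}

\begin{cor}\label{rcc}
Suppose that the base of the maximal rationally chain connected fibration of $X$ has dimension at most $2$. Then $\pi_1(X)$ is virtually abelian. In particular, in every characteristic, a smooth projective uniruled threefold with nef anticanonical bundle has virtually abelian fundamental group.
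\end{cor}

\begin{pf}
Enlarging $k$ does not change $\pi_1(X)$, so we may assume that $k$ is uncountable. The maximal rationally chain connected fibration is almost holomorphic, and its geometric generic fibre $X_{\overline L}$ is rationally chain connected (\cite[IV.5]{ko2}).

The base change of $X_L$ to a separable closure of $L$ is regular and connected. So the normalization of $(X_{\overline L})_{\mathrm{red}}$ maps to $X_{\overline L}$ by a universal homeomorphism. In particular it is rationally chain connected. A normal proper rationally chain connected variety over an algebraically closed field has finite fundamental group (\cite{cl}). Hence $\pi_1(X_{\overline L})$ is finite, and Theorem \ref{main} applies.

Finally, if $X$ is uniruled, then the base has dimension less than $\dim X$. This gives the statement about threefolds.
\end{pf}

\begin{rmk}\label{limit}\emph{Theorem \ref{base} holds over smooth bases of every dimension, but the rest of the argument uses $\dim R\le2$ in three places. We used resolution of singularities. We used that $\Omega^1_R$ has rank $2$ to obtain $\lm(\Omega^1_R)\ge0$ from the minimality of $\delta(R)$. In higher rank, a negative quotient of $F^{a*}\Omega^1_R$ need not come from a foliation. Finally, we used the classification of surfaces to compute $\pi_1(R)$. We do not know how to carry out the second step when $\dim R\ge3$.}
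\end{rmk}

\end{document}
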